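\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\iSp}{\mathbf{Sp}}
\newcommand{\sma}{\wedge}
\newcommand{\htp}{\simeq}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Map}{Map}
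\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Modules over arbitrary $N_\infty$ rings]{Modules and norms over arbitrary $N_\infty$ ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. For every $N_\infty$ operad, we construct a symmetric monoidal model category of genuine $G$-spectra whose commutative monoids model the algebras over the operad. The resulting categories of modules have norms for all admissible sets, and the double coset formula holds up to coherent isomorphism. This removes the restriction to linear isometries operads from a theorem of Blumberg and Hill. Using these models, we prove that $N_\infty$ ring spectra are equivalent to $\infty$-categorical normed ring spectra for every indexing system, extending the comparison of Lenz, Linskens, and P\"utzst\"uck for the complete one. Finally, we show that a single class of cofibrant objects can control both the norms and the extended powers exactly when the indexing system is saturated.
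\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite group $G$, a homotopy coherent commutative multiplication on a $G$-spectrum $R$ may come with norm maps $N_H^K\iota_H^*R\to\iota_K^*R$ for some inclusions $H\subseteq K$ and not for others. The $N_\infty$ operads of Blumberg and Hill~\cite{BH15} organize these possibilities. Such an operad is determined up to equivalence by its indexing system $\cI$ of admissible sets. Strictly commutative orthogonal ring spectra have all norms, and their modules inherit a smash product and norm functors from the ambient category. For a general $N_\infty$ ring spectrum, even a point-set smash product of modules has to be constructed.

In~\cite[Theorem~1.1]{BH20}, Blumberg and Hill construct symmetric monoidal model categories of modules, with norms, for algebras over the linear isometries operad of a $G$-universe. They expect the theorem to hold for all $N_\infty$ operads, but their proof depends on special properties of linear isometries, and many indexing systems do not come from a universe~\cite{BH15,Rubin2}. Our first result confirms their expectation. Write $\Span_\cI$ for the $(2,1)$-category of spans $S\leftarrow T\to S'$ of finite $G$-sets in which the forward map has admissible fibers.

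\begin{theorem}\label{thm:main}
Let $G$ be a finite group, $\cO$ any $N_\infty$ operad, $\cI$ its indexing system, and $R$ an $\cO$-algebra in orthogonal $G$-spectra.
\begin{enumerate}
\item For each $H\subseteq G$ there is a symmetric monoidal model category $\cM_R^H$ of modules over $\iota_H^*R$.
\item For $H\subseteq K$ there are strong symmetric monoidal functors
\[
\iota_H^*\colon\cM_R^K\to\cM_R^H\qquad\text{and}\qquad{}_RN_H^K\colon\cM_R^H\to\cM_R^K.
\]
The first preserves cofibrant objects and weak equivalences. If $K/H$ is admissible, the second preserves cofibrant objects and the weak equivalences between them. Its derived functor then takes the free module on an $H$-spectrum $X$ to the free module on the Hill--Hopkins--Ravenel norm $N_H^KX$.
\item These functors are part of a product-preserving pseudofunctor on $\Span_\cI$ with $G/H\mapsto\cM_R^H$. Its restriction to cofibrant objects is homotopical, and so induces a functor $\Span_\cI\to\mathrm{Cat}_\infty$.
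\end{enumerate}
\end{theorem}

Part (3) contains the transitivity of norms, the formula $N^{T_1\times T_2}\cong N^{T_1}N^{T_2}$, and the double coset formula, with all of their coherences. The modules in Theorem~\ref{thm:main} are modules over a strictly commutative model of $R$, which is supplied by the next result. Up to Quillen equivalence, they do not depend on the choice of model.

\begin{theorem}\label{thm:strict}
For every indexing system $\cI$ there is a symmetric monoidal model category $\cC^G$, Quillen equivalent to orthogonal $G$-spectra by a strong symmetric monoidal functor, with the following property. The category $\Com(\cC^G)$ of commutative monoids has a transferred model structure, and for each $N_\infty$ operad $\cO$ with indexing system $\cI$ it is connected to the category of $\cO$-algebras by Quillen equivalences that preserve underlying $G$-spectra up to weak equivalence.
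\end{theorem}

There is also an $\infty$-categorical notion of a ring spectrum with norms, due to Bachmann and Hoyois~\cite{BaHo} and to Nardin and Shah~\cite{NaSh}. Norms on modules have been constructed in that setting; see~\cite[\S7]{BaHo}, \cite[Appendix~A]{Yang}, and~\cite[\S3.3]{QZ}. Those constructions start from an $\infty$-categorical algebra and produce $\infty$-categories, so it matters whether the two notions of ring agree. Lenz, Linskens, and P\"utzst\"uck~\cite[Theorem~A]{LLP} proved that they do for the complete indexing system, by way of global homotopy theory. Marc~\cite{Marc1,Marc2} proved a comparison for $N_\infty$ algebras in $G$-spaces. We settle the case of spectra for every indexing system.

\begin{theorem}\label{thm:rect}
Let $\cO$ be an $N_\infty$ operad with indexing system $\cI$. There is an equivalence
\[
\Alg_\cO(\Sp^G)[W^{-1}]\htp\NAlg_\cI,
\]
compatible with the forgetful functors to genuine $G$-spectra, between the $\infty$-category of $\cO$-algebras in orthogonal $G$-spectra and the $\infty$-category of $\cI$-normed ring spectra.
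\end{theorem}

We will use two model structures with the same weak equivalences, one for norms and one for commutative monoids. In~\cite[\S4]{BH20} one class of cofibrant objects serves both purposes, and it is natural to ask for this in general. The answer depends on $\cI$. Recall that $\cI$ is \emph{saturated} if, for $L\subseteq K\subseteq H$, the admissibility of $H/L$ implies that of $H/K$.

\begin{theorem}\label{thm:sat}
Let $\cO$ be an $N_\infty$ operad with indexing system $\cI$. Then $\cI$ is saturated if and only if there are a symmetric monoidal category $\cD$ with $G$-action and, for each $H\subseteq G$, a functor $u\colon\cD^H\to\Ho(\Sp^H)$ and a class of objects of $\cD^H$, called cofibrant, such that:
\begin{enumerate}
\item for each $H$, some cofibrant $X\in\cD^H$ has $uX\htp\bS$;
\item if $K/H$ is admissible and $X\in\cD^H$ is cofibrant, then the indexed tensor product $N_H^KX$ is cofibrant and $uN_H^KX\htp N_H^KuX$;
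\item if $X\in\cD^H$ is cofibrant and $T$ is any finite $H$-set, then $u(X^{\otimes T})\htp\cO(T)_+\sma(uX)^{\sma T}$.
\end{enumerate}
When $\cI$ is saturated, the model structure of Theorem~\ref{thm:strict} has these properties, and the induced model structures on modules satisfy Theorem~\ref{thm:main}(1) and (2).
\end{theorem}

Here is the idea of the construction. The method of~\cite{EKMM,BH20} uses spectra with an action of the monoid of unary operations. We use diagrams of spectra on the category generated by \emph{all} operations. Day convolution makes these into a symmetric monoidal category for formal reasons, and we detect weak equivalences at the one-element set. Rigidifying coherent multiplications in a diagram category is an established idea; see~\cite{SaSc,NiSa} for diagrams on finite sets and injections. The difficulty is to control the product homotopically. We do this by choosing a \emph{chaotic} operad, as in~\cite{GM,Rubin1}. The resulting Lemma~\ref{lem:key} takes the place of~\cite[XI.2.2]{EKMM}, and it is the reason that no cofibrancy hypothesis on rings is needed.

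Theorem~\ref{thm:rect} is proved by comparing monads, as in~\cite{HA,PS,LLP}. The obstacle, explained in the introduction of~\cite{LLP}, is to recognize a point-set free algebra as a free normed algebra. We give a criterion for this in terms of geometric fixed points (Proposition~\ref{prop:criterion}). Geometric fixed points of normed rings were used in~\cite{Wimmer,BDL} to obtain rational models, and a general formula for free algebras appears in~\cite{NaSh}.

Two limitations should be noted. We treat only finite groups. Also, our commutative monoids are Quillen equivalent to operadic algebras, whereas for linear isometries operads~\cite{BH20} identifies the two at the point-set level.

\section{Review of $N_\infty$ operads and indexed products}

In this section we fix notation and state the results that we take from the literature. All spaces are compactly generated and weak Hausdorff.

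\subsection{Indexing systems}

An indexing system $\cI$ specifies a class of \emph{admissible} finite $H$-sets for each $H\subseteq G$~\cite[\S3]{BH15}. These classes contain the trivial sets and are closed under isomorphism, conjugation, restriction, subobjects, disjoint unions, and products. A map $B\to T$ of finite $H$-sets is \emph{admissible} if each fiber $B_t$ is an admissible $H_t$-set. The remaining axiom, self-induction, says that
\begin{equation}\label{eq:self}
\text{if $T$ and $B\to T$ are admissible, then $B$ is admissible.}
\end{equation}

Let $\cF_n$ be the family of subgroups of $G\times\Sigma_n$ consisting of the graphs of the admissible actions $H\to\Sigma_n$. An $N_\infty$ operad with indexing system $\cI$ is an operad $\cO$ in $G$-spaces such that $\cO(n)$ is a universal space for $\cF_n$. As in~\cite[Appendix~A]{BH15}, we require that $\cO(n)$ have the homotopy type of a $(G\times\Sigma_n)$-CW complex and that the identity be a nondegenerate basepoint of $\cO(1)$. We index operads on finite sets. Thus for a finite $H$-set $T$, the $H$-space $\cO(T)$ is equivariantly contractible if $T$ is admissible, and has no $H$-fixed points otherwise.

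By~\cite[A.1 and A.3]{BH15}, $\cO$-algebras have a model structure transferred from the positive stable model structure on orthogonal $G$-spectra, and a map of $N_\infty$ operads with the same indexing system induces a Quillen equivalence. The projections from $\cO\times\cO'$ then show that it suffices to prove our theorems for one operad with each indexing system.

\begin{definition}
If $\cI$ is saturated, an admissible $H$-set is \emph{positive} if it is nonempty. If $\cI$ is not saturated, an admissible $H$-set is \emph{positive} if it has an $H$-fixed point.
\end{definition}

Positive sets are closed under restriction, conjugation, and binary disjoint union.

\begin{lemma}\label{lem:pos}
Let $B\to T$ be a map of finite $H$-sets with positive fibers. Then $B$ is admissible if and only if $T$ is.
\end{lemma}

\begin{proof}
One direction is~\eqref{eq:self}. Suppose that $B$ is admissible. If $\cI$ is saturated, every orbit of $T$ is a quotient of an orbit of $B$, and so is admissible. Otherwise each $B_t$ has an $H_t$-fixed point, so the map has an equivariant section and $T$ is a subobject of $B$.
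\end{proof}

\subsection{Indexed products}\label{sec:indexed}

Let $\cD$ be a symmetric monoidal category on which $G$ acts by strong symmetric monoidal functors, and let $\Lambda$ be a finite group with a homomorphism to $G$. An \emph{equivariant family} on a finite $\Lambda$-set $T$ consists of objects $X_t$ and isomorphisms $\lambda X_t\cong X_{\lambda t}$ compatible with composition in $\Lambda$. We write $\cD^\Lambda$ for the category of families on a point, and $X^{\otimes T}=\bigotimes_tX_t\in\cD^\Lambda$ for the indexed tensor product. An object of $\cD^\Lambda$ gives a constant family on any $T$.

For a finite $G$-set $S$, let $\cD(S)$ be the category of equivariant families on $S$, so that $\cD(G/H)\htp\cD^H$. The symmetric monoidal structure of $\cD$ is encoded by a pseudofunctor on spans of finite sets. Passing to equivariant objects makes $S\mapsto\cD(S)$ a product-preserving pseudofunctor on spans of finite $G$-sets; compare~\cite[\S A.3]{HHR}. The span $S\xleftarrow{f}T\xrightarrow{p}S'$ acts by $p_\otimes f^*$, where
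\[
(f^*X)_t=X_{f(t)}\qquad\text{and}\qquad(p_\otimes Y)_s=\bigotimes_{p(t)=s}Y_t.
\]
For $p\colon G/H\to G/K$, the functor $p_\otimes$ is the norm $N_H^K$. Equivariant strong symmetric monoidal functors induce pseudonatural transformations.

Suppose now that $\cD$ is pointed and cocomplete and that $\otimes$ preserves colimits in each variable. For a map $f$ of families on $T$, write $f^{\square T}$ for the indexed pushout product. The following is the filtration of~\cite[\S A.3.4]{HHR} in the form that we need.

\begin{lemma}\label{lem:cells}
Let $f\colon X\to Y$ be a relative cell complex of equivariant families on $T\neq\emptyset$, with cells $g_z$ indexed by a $\Lambda$-set $Z$ over $T$. Then $f^{\square T}$ is a relative cell complex with one cell
\[
\Lambda_+\sma_{\Lambda_\sigma}\Big(\mathop{\square}_{t\in T}g_{\sigma(t)}\Big)
\]
for each $\Lambda$-orbit of sections $\sigma\colon T\to Z$. If $X=*$ and $Y'$ is a stage in the construction of $Y$, then $Y^{\otimes T}$ is obtained from $(Y')^{\otimes T}$ by attaching the cells for which some $\sigma(t)$ is not a cell of $Y'$.
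\end{lemma}

\begin{proof}
Let $X^\alpha$, $\alpha\leq\gamma$, be the stages of the complex. Consider the diagram $(\alpha_t)\mapsto\bigotimes_tX^{\alpha_t}_t$ on the poset $[0,\gamma]^T$. The source of $f^{\square T}$ is the colimit over the tuples with a zero entry. Adjoin the remaining tuples in order of the natural (Hessenberg) sum of their entries, which is $\Lambda$-invariant and strictly monotone. Each tuple is attached along its latching map, the pushout product of the latching maps of its entries. This is an isomorphism if some $\alpha_t$ is a limit ordinal. Otherwise it is a pushout of the wedge of the maps $\square_tg_{\sigma(t)}$ for which $\sigma(t)$ is attached at stage $\alpha_t$. For the last assertion, begin instead with the tuples that have a zero entry or are bounded by the stage $Y'$.
\end{proof}

\subsection{Orthogonal $G$-spectra}

Let $\Sp$ be the category of orthogonal spectra, with trivial $G$-action. We give $\Sp^H$ the genuine stable equivalences, write $\iSp_H$ for its localization, and call an object \emph{acyclic} if it is weakly equivalent to $*$. An $h$-cofibration is a map with the homotopy extension property. We use the following facts from~\cite[\S III.3]{MM}, \cite[\S2.5 and Appendix~B]{HHR}, and~\cite[Chapter~9]{HHRbook}.
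\begin{itemize}
\item[(S1)] $\Sp^H$ is a cofibrantly generated topological symmetric monoidal model category, with generating cofibrations $H_+\sma_K(S^{-V}\sma S^{n-1}_+\to S^{-V}\sma D^n_+)$ for $K\subseteq H$ and $K$-representations $V$. Restriction and induction preserve cofibrations and weak equivalences.
\item[(S2)] Wedges, pushouts along $h$-cofibrations, and transfinite composites of $h$-cofibrations compute homotopy colimits. An $h$-cofibration is a weak equivalence if and only if its cofiber is acyclic.
\item[(S3)] Smashing with a cofibrant object preserves weak equivalences.
\item[(S4)] Indexed smash products preserve cofibrant families and the weak equivalences between them.
\item[(S5)] The geometric fixed point functors $\Phi^H$ on the $\infty$-categories $\iSp_H$ preserve colimits and smash products, commute with $\Sigma^\infty$, vanish on spectra induced from proper subgroups, and jointly detect equivalences. There are natural equivalences $\Phi^KN_H^K\htp\Phi^H$.
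\end{itemize}
In~\cite[\S B.5]{HHR}, (S4) is proved under the assumption that $V^K\neq0$ for all cells. In general, cofibrancy follows from Lemma~\ref{lem:cells}. Homotopy invariance follows by replacing $X$ with $S^{-1}\sma S^1\sma X$, since $S^{-\bR T}\sma S^{\bR T}\to\bS$ is a weak equivalence.

All of our cells are $h$-cofibrations, and all objects are small relative to $h$-cofibrations, so the small object argument applies throughout. We will often use (S2) as follows. Consider a natural transformation between functors to $\Sp^H$ that preserve colimits and smash products with based spaces. If it is a weak equivalence on the sources and targets of the cells of a cell complex, then it is a weak equivalence on the complex and on its retracts. We call this \emph{cell induction}.

\section{Point-set categories of modules}

Fix an indexing system $\cI$. In this section we construct the category $\cC$ and relate its rings and modules to operadic ones.

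\subsection{Diagrams over a chaotic operad}

In Appendix~\ref{app} we construct an operad $\cN$ in countable $G$-sets such that $\cN(\emptyset)$ is a point and a subgroup of $G\times\Sigma_n$ fixes an element of $\cN(n)$ exactly when it lies in $\cF_n$. For a set $Z$, let $EZ$ be the realization of the simplicial set $[k]\mapsto Z^{k+1}$. The functor $E$ preserves finite products and fixed points, and $EZ$ is contractible for $Z\neq\emptyset$. Hence $\cE=E\cN$ is an $N_\infty$ operad with indexing system $\cI$.

Let $\cP$ be the topological category whose objects are finite sets, with
\[
\cP(A,B)=\coprod_{f\colon A\to B}\ \prod_{b\in B}\cE(f^{-1}(b))
\]
and with composition given by the operad structure. It is symmetric monoidal under disjoint union, and $G$ acts on it through its action on $\cE$. We write $1$ for a one-element set, so that $\cP(A,1)=\cE(A)$. Contravariant functors from $\cP$ to spaces are the same as right $\cE$-modules.

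\begin{definition}
Let $\cC$ be the category of continuous functors $\cP\to\Sp$, with the Day convolution product $\otimes$ and the $G$-action induced from $\cP$. The \emph{underlying spectrum} of $X$ is $uX=X(1)$. A map in $\cC^H$ is a \emph{weak equivalence} if $u$ takes it to a weak equivalence in $\Sp^H$.
\end{definition}

The category $\cC$ is bicomplete and closed symmetric monoidal, and $u$ preserves limits, colimits, and smash products with spaces. In particular, (S2) holds in $\cC^H$. Explicitly, an object of $\cC^\Lambda$ is a functor $X$ with $\Lambda$-actions on the spectra $X(A)$ for which the maps $\cP(A,B)_+\sma X(A)\to X(B)$ are equivariant.

If $A$ is a finite $\Lambda$-set, we give $X(A)$ the diagonal action. The functor $X\mapsto X(A)$ from $\cC^\Lambda$ to $\Sp^\Lambda$ has the left adjoint $F_AZ=\cP(A,-)_+\sma Z$. We abbreviate $F_A\bS$ to $F_A$; the unit of $\cC$ is $\one=F_\emptyset$. Let $Q\colon\cC\to\Sp$ be the colimit functor, left adjoint to the constant diagram. It is equivariant and strong symmetric monoidal, and there is a natural map $uX\to QX$. We have
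\begin{equation}\label{eq:free}
F_AZ\otimes F_BZ'\cong F_{A\amalg B}(Z\sma Z'),\qquad uF_AZ\cong\cE(A)_+\sma Z,\qquad QF_AZ\cong Z.
\end{equation}

Choose $m\in\cN(2)^G$. It defines a natural map
\[
\mu\colon uX\sma uY\to(X\otimes Y)(1\amalg1)\xrightarrow{\ m\ }u(X\otimes Y).
\]

\begin{lemma}\label{lem:key}
Let $B$ be any finite $\Lambda$-set, $Z\in\Sp^\Lambda$, and $Y\in\cC^\Lambda$. Then
\[
\mu\colon uF_BZ\sma uY\to u(F_BZ\otimes Y)
\]
is a $\Lambda$-equivariant homotopy equivalence.
\end{lemma}

\begin{proof}
We may assume that $Z=\bS$. By the Yoneda lemma, $\mu$ is the map of coends
\[
\int^{A\in\cP}(\cE(B)\times\cE(A))_+\sma Y(A)\longrightarrow\int^{A\in\cP}\cE(B\amalg A)_+\sma Y(A)
\]
obtained by applying $E$ to the map of right $\cN$-modules
\[
\cN(B)\times\cN(-)\to\cN(B\amalg-),\qquad(w,v)\mapsto m(w,v).
\]
Here $\cN$ acts trivially on the factor $\cN(B)$. Substituting the nullary operation into the inputs in $A$, or into those in $B$, gives a map $\cN(B\amalg A)\to\cN(B)\times\cN(A)$ in the other direction. This is also a map of right modules, because the nullary operation is unique. Both maps are $\Lambda$-equivariant.

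Now any two equivariant maps $M\to M'$ of right $\cN$-modules induce equivariantly homotopic maps of right $\cE$-modules. Indeed, they give a module map $M\times\{0,1\}\to M'$, hence a module map $EM\times E\{0,1\}\to EM'$, and we restrict to a path from $0$ to $1$. Our two maps are therefore homotopy inverse as maps of right $\cE$-modules, and they remain so on coends.
\end{proof}

\subsection{Rings and modules}

A commutative monoid in $\cC^G$ is an equivariant lax symmetric monoidal functor $R\colon\cP\to\Sp$. The maps
\[
\cE(A)_+\sma R(1)^{\sma A}\to\cE(A)_+\sma R(A)\to R(1)
\]
make $uR$ an $\cE$-algebra. Conversely, an $\cE$-algebra $R$ determines a strong symmetric monoidal functor $\widehat R(A)=R^{\sma A}$.

\begin{proposition}\label{prop:hat}
The functor $R\mapsto\widehat R$ is left adjoint to $u\colon\Com(\cC^G)\to\Alg_\cE(\Sp^G)$. For an $\cE$-algebra $R$, the functor $u$ from $\widehat R$-modules in $\cC^H$ to operadic $\iota_H^*R$-modules also has a left adjoint. In both cases the unit is an isomorphism, the counit is a weak equivalence, and both adjoints preserve all weak equivalences.
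\end{proposition}

\begin{proof}
A map of $\cE$-algebras $R\to uR'$ extends uniquely to a monoidal transformation, with components $R^{\sma A}\to R'(1)^{\sma A}\to R'(A)$. It is natural because each morphism of $\cP$ is a disjoint union of operations. This gives the first adjunction, and $u\widehat R=R$.

Operadic $R$-modules are modules over the enveloping ring
\[
U=\int^A\cE(1\amalg A)_+\sma R^{\sma A}=u(F_1\otimes\widehat R).
\]
Since $F_1\otimes\widehat R$ corepresents $u$ on $\widehat R$-modules, $U$ is the opposite of its endomorphism ring. The left adjoint is therefore $M\mapsto(F_1\otimes\widehat R)\sma_UM$, and applying $u$ gives back $U\sma_UM\cong M$. The remaining claims follow because $u$ creates weak equivalences.
\end{proof}

The same adjunction compares $\cE$-algebras under $R$ with commutative monoids under $\widehat R$, which are the commutative monoids in $\widehat R$-modules.

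For any commutative monoid $R$ in $\cC^G$, the group $G$ acts on the symmetric monoidal category $\cM_R$ of $R$-modules in $\cC$, and $\cM_R^H$ is the category of $\iota_H^*R$-modules in $\cC^H$. Section~\ref{sec:indexed} now provides a pseudofunctor $S\mapsto\cM_R(S)$. Its norms are the strong symmetric monoidal functors
\[
{}_RN_H^KM\cong\iota_K^*R\otimes_{N_H^K\iota_H^*R}N_H^KM.
\]

\section{Homotopical categories of modules}

We now construct the model structures and compute the symmetric powers.

\subsection{Two model structures}

Consider the maps
\begin{equation}\label{eq:gen}
H_+\sma_KF_A\big(S^{-V}\sma S^{n-1}_+\to S^{-V}\sma D^n_+\big),
\end{equation}
where $K\subseteq H$, $V$ is a $K$-representation, and $A$ is a finite $K$-set.

\begin{theorem}\label{thm:model}
The weak equivalences of $\cC^H$ belong to two cofibrantly generated model structures. The \emph{complete} one has generating cofibrations~\eqref{eq:gen} with $A$ admissible, and the \emph{positive} one has generating cofibrations~\eqref{eq:gen} with $A$ positive. For each of them:
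\begin{enumerate}
\item $u$ preserves cofibrations and fibrations, and restriction to a subgroup preserves cofibrations and weak equivalences;
\item $Q\colon\cC^H\to\Sp^H$ is a left Quillen equivalence, and $uX\to QX$ is a weak equivalence for cofibrant $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ range over the admissible, respectively the positive, $K$-sets, and let $I$ be the set of maps~\eqref{eq:gen}. For each $A$, a vertex of $\cE(A)^K$ gives a map $F_1\to F_A$ in $\cC^K$. Let $M_A$ be its mapping cylinder and $k_A\colon F_1\to M_A$ the inclusion. Let $J$ consist of the maps
\[
H_+\sma_KF_Aj\qquad\text{and}\qquad H_+\sma_K(k_A\mathbin{\square}i),
\]
where $i$ and $j$ run over the generating cofibrations and generating acyclic cofibrations of $\Sp^K$. These maps are $I$-cofibrations.

By~\cite[Theorem~2.1.19]{Hovey}, we must show that relative $J$-cell complexes and $I$-injective maps are weak equivalences, and that $J$-injective weak equivalences are $I$-injective. Each $\cE(A)$ is a $K$-contractible $K$-CW complex. So by~\eqref{eq:free}, $u$ takes $I$ to cofibrations and $J$ to acyclic cofibrations, and relative $J$-cell complexes are weak equivalences. A map $p\colon X\to Y$ is $I$-injective exactly when each $p(A)$ is an acyclic fibration in $\Sp^K$. Taking $A=1$ shows that such a map is a weak equivalence.

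Suppose that $p$ is $J$-injective. Then each $p(A)$ is a fibration, and each map
\[
\Hom(M_A,X)\to X(1)\times_{Y(1)}\Hom(M_A,Y)
\]
is an acyclic fibration in $\Sp^K$, where $\Hom$ denotes the mapping spectrum. If $p$ is also a weak equivalence, then $p(1)$ is an acyclic fibration, and hence so is $\Hom(M_A,p)$. Since $F_A$ is a deformation retract of $M_A$, it follows that $p(A)$ is a weak equivalence. Thus $p$ is $I$-injective, and the model structure exists.

We have proved the claims about $u$. The claim about restriction follows from the double coset decomposition of~\eqref{eq:gen}. The functor $Q$ takes $I$ to cofibrations and $J$ to acyclic cofibrations. The map $uF_AZ\to QF_AZ$ is the $K$-homotopy equivalence $\cE(A)_+\sma Z\to Z$, so $uX\to QX$ is a weak equivalence for cofibrant $X$ by cell induction. This map is $u$ of the unit of the adjunction. As the constant diagram functor preserves and reflects weak equivalences, $Q$ is a Quillen equivalence.
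\end{proof}

Without qualification, ``cofibrant'' refers to the complete model structure. Positive cofibrant objects are cofibrant, and $\one$ is cofibrant.

\begin{proposition}\label{prop:flat}
If $X\in\cC^H$ is cofibrant, then $\mu\colon uX\sma uY\to u(X\otimes Y)$ is a weak equivalence for every $Y$. In particular, $X\otimes-$ preserves weak equivalences. Both model structures are symmetric monoidal.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:key} by cell induction, and the second from (S3). By~\eqref{eq:free} and the double coset formula, a pushout product of generating cofibrations is a cofibration. The cofiber of a pushout product of cofibrations is the tensor product of their cofibers, which is acyclic if either factor is. The unit axiom holds because cofibrant objects preserve weak equivalences.
\end{proof}

\subsection{Symmetric powers}

Write $\Sym^nX=X^{\otimes n}/\Sigma_n$, and let $\bP X=\bigvee_n\Sym^nX$ be the free commutative monoid. For $Z\in\Sp^H$, put $D_nZ=\cE(n)_+\sma_{\Sigma_n}Z^{\sma n}$. The cells of $\cE(n)$ build $D_nZ$ from the spectra $H_+\sma_KZ^{\sma T}$, with $T$ an admissible $K$-set. By (S4), $D_n$ preserves cofibrant objects and the weak equivalences between them.

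\begin{theorem}\label{thm:power}
There are natural chains of weak equivalences as follows.
\begin{enumerate}
\item If $T$ is any finite $H$-set and $X$ is a positive cofibrant family on $T$, then
\[
u(X^{\otimes T})\htp\cE(T)_+\sma(QX)^{\sma T}.
\]
\item If $X\in\cC^H$ is positive cofibrant and $Y\in\cC^H$ is arbitrary, then
\[
u(\Sym^nX\otimes Y)\htp D_n(QX)\sma uY.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the two cases together. In (1), put $\Sigma=e$ and $Y=\one$. In (2), put $\Sigma=\Sigma_n$ and $T=\{1,\dots,n\}$. Let $\Lambda=H\times\Sigma$. We may assume that $T\neq\emptyset$ and that $X$ is a cell complex. By Lemma~\ref{lem:cells}, $W=X^{\otimes T}\in\cC^\Lambda$ has cells
\begin{equation}\label{eq:prodcell}
\Lambda_+\sma_{\Lambda'}F_B\big(S^{-V}\sma S(V')_+\to S^{-V}\sma D(V')_+\big).
\end{equation}
Here $V$ and $V'$ are representations of $\Lambda'=\Lambda_\sigma$, and $B\to T$ is the $\Lambda'$-map whose fiber over $t$ is the positive set indexing the cell $\sigma(t)$ of $X$. The stabilizer $\Lambda'_t$ acts on this fiber through its image in $H$.

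We claim that for every $\Gamma\subseteq\Lambda'$,
\begin{equation}\label{eq:same}
\cE(B)^\Gamma\neq\emptyset\iff\cE(T)^\Gamma\neq\emptyset.
\end{equation}
The left side says that $\Gamma\cap\Sigma$ acts trivially on $B$ and that $B$ is admissible for the image of $\Gamma$ in $H$. The right side says the same about $T$. Since $B\to T$ is surjective, the description of the fibers shows that $\Gamma\cap\Sigma$ acts trivially on $B$ if and only if it does so on $T$. When it does, Lemma~\ref{lem:pos} applies. This proves~\eqref{eq:same}. Consequently both projections from $\cE(T)\times\cE(B)$ are $\Lambda'$-homotopy equivalences.

Now consider the natural maps
\[
u(W\otimes Y)\xleftarrow{\ \mu\ }uW\sma uY\longleftarrow\cE(T)_+\sma uW\sma uY\longrightarrow\cE(T)_+\sma QW\sma uY.
\]
If $W$ is replaced by the source or target of a cell~\eqref{eq:prodcell}, all three are $\Lambda$-homotopy equivalences, by Lemma~\ref{lem:key} and the previous paragraph. They remain homotopy equivalences on $\Sigma$-orbits. By cell induction, they are weak equivalences on $\Sigma$-orbits for $W=X^{\otimes T}$. Finally, $QW\cong(QX)^{\sma T}$ and $u\one=\bS$.
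\end{proof}

\subsection{Rings and modules}

For a map $f\colon X\to Y$ and a commutative monoid $R$ under $\bP X$, the pushout $R\otimes_{\bP X}\bP Y$ has the standard filtration $R=R_0\to R_1\to\cdots$, in which
\begin{equation}\label{eq:filt}
R_{n-1}\to R_n\quad\text{is a pushout of}\quad R\otimes f^{\square n}/\Sigma_n.
\end{equation}
If $f$ is a positive cofibration, then $f^{\square n}$ is an equivariant $h$-cofibration by Lemma~\ref{lem:cells}. In that case $R_{n-1}\to R_n$ is an $h$-cofibration with cofiber $R\otimes\Sym^n(Y/X)$.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Give $\cC^G$ the positive model structure. If $f$ is an acyclic cofibration, then $Q(Y/X)$ is cofibrant and acyclic. By Theorem~\ref{thm:power}(2) and (S3), $R\otimes\Sym^n(Y/X)$ is acyclic for $n\geq1$. Thus every pushout of $\bP f$ is an $h$-cofibration and a weak equivalence in $\cC^G$. The same holds for transfinite composites of such pushouts, so the model structure transfers to $\Com(\cC^G)$.

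Fibrations in the model structure (S1) are also positive stable fibrations. Hence $u\colon\Com(\cC^G)\to\Alg_\cE(\Sp^G)$ is a right Quillen functor, and it is a Quillen equivalence by Proposition~\ref{prop:hat}. For any other $\cO$, use the maps $\cE\leftarrow\cE\times\cO\to\cO$.
\end{proof}

\begin{theorem}\label{thm:mod}
Let $R$ be any commutative monoid in $\cC^G$. Both model structures on $\cC^H$ transfer to symmetric monoidal model structures on $\cM_R^H$. Base change along a weak equivalence $R\to R'$ is a Quillen equivalence, and it commutes with norms and restrictions.
\end{theorem}

\begin{proof}
We follow~\cite[Theorems~4.1 and 4.3]{SS}. For $j\in J$, the map $R\otimes j$ is an $h$-cofibration, and its cofiber is acyclic by Proposition~\ref{prop:flat}. Colimits of modules are formed in $\cC^H$, so the model structures transfer. The pushout product axiom holds because $R\otimes-$ is strong symmetric monoidal. By Proposition~\ref{prop:flat} and cell induction, $M\otimes_R-$ preserves weak equivalences for each cofibrant module $M$. This gives the unit axiom, and shows that $M\to M\otimes_RR'$ is a weak equivalence, so base change is a Quillen equivalence. It is an equivariant strong symmetric monoidal functor, and so commutes with indexed products.
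\end{proof}

\section{The equivariant symmetric monoidal structure on modules}

It remains to derive the norms. We use the complete model structures.

\begin{theorem}\label{thm:norm}
Let $R$ be a commutative monoid in $\cC^G$ and $T$ an admissible $H$-set. The functor $M\mapsto M^{\otimes_RT}$, from equivariant families of $R$-modules on $T$ to $\cM_R^H$, preserves cofibrant objects and the weak equivalences between them. If $\cI$ is saturated and $T\neq\emptyset$, it also preserves positive cofibrant objects.
\end{theorem}

\begin{proof}
The unit is cofibrant, so we may assume that $T\neq\emptyset$. Let $g$ be a family of cofibrations of $\cC$ on $T$. By Lemma~\ref{lem:cells}, $g^{\square T}$ is a retract of a relative cell complex with cells~\eqref{eq:prodcell}, where $\Lambda=H$ and $B\to T$ is admissible. By~\eqref{eq:self}, $B$ is admissible, so $g^{\square T}$ is a cofibration. If $\cI$ is saturated and $g$ is positive, then $B$ is also nonempty, so $g^{\square T}$ is a positive cofibration.

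Suppose in addition that some $g_t$ is acyclic, and let $C$ be the family of cofibers. The cofiber of $g^{\square T}$ is the cofibrant object $C^{\otimes T}$. The spectrum $Q(C^{\otimes T})\cong(QC)^{\sma T}$ is acyclic by (S4). By Theorem~\ref{thm:model}(2), $g^{\square T}$ is an acyclic cofibration.

Now apply Lemma~\ref{lem:cells} in $\cM_R$. If $M$ is a cell complex with cells $R\otimes g_z$, then $M^{\otimes_RT}$ has cells
\[
R\otimes\Big(H_+\sma_{H_\sigma}\mathop{\square}_{t\in T}g_{\sigma(t)}\Big).
\]
The restriction of $T$ to $H_\sigma$ is admissible, so these are cofibrations by the first paragraph. This proves both claims about cofibrancy. If $M'$ is obtained from $M$ by attaching cells from $R\otimes J$, then $(M')^{\otimes_RT}$ is obtained from $M^{\otimes_RT}$ by attaching cells of the same form with some $g_{\sigma(t)}$ acyclic. These are acyclic cofibrations by the second paragraph. Every acyclic cofibration with cofibrant source is a retract of such a map $M\to M'$, and Ken Brown's lemma completes the proof.
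\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:strict}, we may replace $R$ by a commutative monoid in $\cC^G$. Part (1) is Theorem~\ref{thm:mod}. The claims about restriction follow from Theorem~\ref{thm:model}(1), and ${}_RN_H^K$ is homotopical on cofibrant objects by Theorem~\ref{thm:norm} with $T=K/H$. For cofibrant $X\in\cC^H$ we have
\[
{}_RN_H^K(R\otimes X)\cong R\otimes N_H^KX\qquad\text{and}\qquad uN_H^KX\htp QN_H^KX\cong N_H^KQX,
\]
which completes (2). For (3), give $\cM_R(S)$ the product of the model structures associated to the orbits of $S$. Each $f^*$, and each $p_\otimes$ with $p$ admissible, preserves cofibrant objects and the weak equivalences between them. So the pseudofunctor restricts to cofibrant objects, and we can invert the weak equivalences.
\end{proof}

\begin{remark}
The construction detects $\cI$ exactly. If $K/H$ is not admissible, Theorem~\ref{thm:power}(1) gives $\Phi^KuN_H^KX\htp*$ for every positive cofibrant $X$.
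\end{remark}

\section{Comparison with normed ring spectra}

In this section we prove Theorem~\ref{thm:rect}. Put $\cB=\Span_\cI$. Restricting $S\mapsto\Sp(S)$ to cofibrant objects and inverting the weak equivalences gives a functor $S\mapsto\iSp(S)$ on $\cB$. This is the usual normed $\infty$-category of genuine spectra, restricted to admissible norms; see~\cite[\S9]{BaHo} and~\cite[Theorem~8.9]{LLP}. Let $\cX\to\cB$ be the associated cocartesian fibration. By definition, $\NAlg_\cI$ is the $\infty$-category of sections of $\cX$ that are cocartesian over the backward morphisms. Its forgetful functor to $\iSp_G$ is evaluation at $G/G$.

For $p\colon T\to G/H$ with orbits $G/K_1,\dots,G/K_r$, (S5) gives a natural equivalence
\begin{equation}\label{eq:phi}
\Phi^Hp_\otimes(Y_1,\dots,Y_r)\htp\Phi^{K_1}Y_1\sma\dots\sma\Phi^{K_r}Y_r.
\end{equation}
Thus $\Phi^Hp_\otimes$ preserves colimits in each variable separately. Since geometric fixed points detect equivalences, all transition functors of $\cX$ preserve sifted colimits.

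\subsection{Recognizing free normed rings}

Let $\Sec\supseteq\NAlg_\cI$ consist of the sections of $\cX$ that are cocartesian over backward \emph{injections}. Let $\cA$ be the $\infty$-category of all sections over the opposite of the orbit category. For $Y\in\cA$ and a finite $G$-set $T$, we write $Y(T)\in\iSp(T)$ for the tuple of values on the orbits of $T$. We identify $\iSp_G$ with the full subcategory of cocartesian sections in $\cA$.

The restriction functor $V\colon\Sec\to\cA$ is conservative, and $\NAlg_\cI$ is the preimage of $\iSp_G$. Sifted colimits in $\Sec$ and $\NAlg_\cI$, and all limits and colimits in $\cA$, are computed objectwise. Define
\[
\varphi_HY=\Phi^H\big(Y(G/H)\big).
\]
A map in $\cA$ or $\Sec$ is a \emph{$\varphi$-equivalence} if every $\varphi_H$ takes it to an equivalence.

\begin{lemma}\label{lem:local}
If $Y\to Y'$ is a $\varphi$-equivalence in $\cA$ and $Z\in\iSp_G$, then $\Map_\cA(Y',Z)\to\Map_\cA(Y,Z)$ is an equivalence.
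\end{lemma}

\begin{proof}
The inclusion $\iSp_G\subseteq\cA$ preserves limits and colimits, so it has a left adjoint $L$. Evaluation at $G/K$ has a left adjoint $e_K$, given by $(e_KX)(O)=\bigoplus_{f\colon O\to G/K}f^*X$, and $Le_KX\htp G_+\sma_KX$. At $G/H$, the unit $e_KX\to Le_KX$ is the inclusion of the summands of the double coset decomposition indexed by $(G/K)^H$. The other summands are induced from proper subgroups of $H$, so the unit is a $\varphi$-equivalence. The objects $e_KX$ generate $\cA$ under colimits, so $Y\to LY$ is a $\varphi$-equivalence for every $Y$. By (S5), $L$ takes $\varphi$-equivalences to equivalences.
\end{proof}

A map of finite $G$-sets is a \emph{fold map} if it is injective on each orbit. Let $\cK(S)$ be the category of admissible maps $p\colon T\to S$ and fold maps over $S$. Its core $\cK(G/H)^\htp$ is equivalent to the groupoid of admissible $H$-sets. Given $A\in\Sec$ and a map $Y\to VA$, the composites $p_\otimes Y(T)\to p_\otimes A(T)\to A(G/H)$ define a natural map
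\[
\kappa_H\colon\colim_{p\in\cK(G/H)^\htp}\Phi^Hp_\otimes Y(T)\longrightarrow\varphi_HA.
\]

\begin{lemma}\label{lem:P}
The functor $V$ has a left adjoint $P$. For the unit $Y\to VPY$, every $\kappa_H$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\cB_0\subseteq\cB$ be the subcategory of spans whose forward map is a fold map, and define $\Sec_0$ in the same way as $\Sec$ using sections over $\cB_0$. By~\cite[Proposition~C.5 and Corollary~C.8]{BaHo}, $\Sec_0$ is the $\infty$-category of commutative algebras in $\cA$ under the objectwise smash product. The multiplication on the value at an orbit $O$ is given by the fold maps $O\times\{1,\dots,n\}\to O$. Hence $\Sec_0\to\cA$ has the left adjoint $P_0Y=\bigoplus_n(Y^{\sma n})_{h\Sigma_n}$~\cite[3.1.3.14]{HA}.

Next we extend along $j\colon\cB_0\to\cB$. The inclusion of $\cK(S)$ in the comma category $j\downarrow S$ has a left adjoint, which sends $Z\leftarrow T\to S$ to $T\to S$, and so it is cofinal. The category $\cK(S)$ has finite coproducts and so is sifted. Since the transition functors of $\cX$ preserve sifted colimits, relative left Kan extension along $j$ exists~\cite[\S\S4.3.1--4.3.3]{HTT}. It is left adjoint to restriction of sections and is given by
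\[
(j_!A)(S)=\colim_{p\in\cK(S)}p_\otimes A(T).
\]
We have $\cK(S\amalg S')\htp\cK(S)\times\cK(S')$, and $\cK(S')$ is weakly contractible. It follows that $j_!$ carries $\Sec_0$ into $\Sec$. Put $P=j_!P_0$.

Write $\cK=\cK(G/H)$, and consider the functors
\[
\Psi_0(T)=\Phi^Hp_\otimes Y(T)\ \text{ on }\cK^\htp\qquad\text{and}\qquad\Psi(T)=\Phi^Hp_\otimes(P_0Y)(T)\ \text{ on }\cK.
\]
Then $\kappa_H$ is the map $\colim\Psi_0\to\colim\Psi$, so it suffices to show that $\Psi$ is the left Kan extension of $\Psi_0$. The comma category at $T$ is the groupoid of fold maps $T'\to T$. This is a product, over the orbits $O$ of $T$, of copies of the groupoid of finite sets. The map $\colim_{T'\to T}\Psi_0(T')\to\Psi(T)$ is obtained by applying $\Phi^Hp_\otimes$ to the colimit cones that define the spectra $(P_0Y)(O)$. It is an equivalence because $\Phi^Hp_\otimes$ preserves colimits in each variable.
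\end{proof}

\begin{proposition}\label{prop:criterion}
Let $R\in\NAlg_\cI$, and let $X\to VR$ be a map in $\iSp_G$ for which every $\kappa_H$ is an equivalence. Then $R$ is the free $\cI$-normed ring spectrum on $X$.
\end{proposition}

\begin{proof}
The functor $V$ is conservative, preserves sifted colimits, and has a left adjoint, so it is monadic. For $A\in\Sec$ and $R'\in\NAlg_\cI$, the bar resolution of $A$ gives
\[
\Map_{\Sec}(A,R')\htp\Tot\Map_\cA\big((VP)^\bullet VA,VR'\big).
\]
By Lemma~\ref{lem:P} and~\eqref{eq:phi}, $VP$ preserves $\varphi$-equivalences. By Lemma~\ref{lem:local}, $\Map_{\Sec}(-,R')$ therefore takes $\varphi$-equivalences to equivalences. The hypothesis and Lemma~\ref{lem:P} show that $PX\to R$ is a $\varphi$-equivalence. Hence
\[
\Map(R,R')\htp\Map(PX,R')\htp\Map_{\iSp_G}(X,VR').\qedhere
\]
\end{proof}

\subsection{The comparison functor}

Let $\int\cC\to\cB$ be the cocartesian fibration associated to $S\mapsto\cC(S)$. Its transition functors preserve cofibrant objects and the weak equivalences between them, by Theorem~\ref{thm:norm} with $R=\one$. It is therefore left derivable in the sense of Nikolaus and Scholze. By~\cite[Proposition~A.14]{NiSc}, inverting the fiberwise weak equivalences in a left derivable cocartesian fibration gives a cocartesian fibration, whose fibers are the localized fibers and whose transition functors are the left derived functors.

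The inclusion of the cofibrant objects induces an equivalence on these localizations, since it does so on fibers and preserves cocartesian edges. For the same reason, $Q$ identifies the localization of the cofibrant objects with $\cX$. We obtain a functor $\ell\colon\int\cC\to\cX$ over $\cB$ which is given on fibers by $u$. It preserves the cocartesian edges that have cofibrant source, and those that lie over backward morphisms.

A commutative monoid $R\in\cC^G$ defines a section of $\int\cC$. Its value at $S$ is the constant family $R_S$, and its structure maps are the multiplications $p_\otimes R_T\to R_S$. This section is cocartesian over backward morphisms. Composing with $\ell$ gives a functor over $\iSp_G$,
\[
\Theta\colon\Com(\cC^G)[W^{-1}]\longrightarrow\NAlg_\cI.
\]

\begin{lemma}\label{lem:freefree}
If $X\in\cC^G$ is positive cofibrant, then $uX\to u\bP X$ exhibits $\Theta\bP X$ as the free $\cI$-normed ring spectrum on $uX$.
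\end{lemma}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:criterion}. Since $X$ is cofibrant, $\ell$ preserves the cocartesian edges that define its norms. So $\kappa_H$ is induced by the point-set quotient maps $X^{\otimes T}\to\Sym^{|T|}X$, and it is a sum of maps indexed by $n=|T|$. The case $n=0$ is trivial, so fix $n\geq1$.

Put $\Lambda=H\times\Sigma_n$. For $\alpha\colon H\to\Sigma_n$, let $C(\alpha)$ be the centralizer of its image, and let $\alpha^*$ denote restriction to its graph. For $W\in\Sp^\Lambda$, the quotient maps give
\begin{equation}\label{eq:orbits}
\bigoplus_{[\alpha]}(\Phi^H\alpha^*W)_{hC(\alpha)}\longrightarrow\Phi^H(W/\Sigma_n),
\end{equation}
where the sum is over conjugacy classes of admissible actions. The $n$th summand of $\kappa_H$ is~\eqref{eq:orbits} for $W=u(X^{\otimes n})$.

We may assume that $X$ is a cell complex. By~\eqref{eq:prodcell} and~\eqref{eq:same}, the isotropy groups of each $\cE(B)$ that occurs lie in $\cF_n$. So $u(X^{\otimes n})$ is built from cells whose sources and targets have the form $\Lambda_+\sma_\Gamma Z$, with $\Gamma$ the graph of an admissible action $\beta\colon K\to\Sigma_n$. By (S2), it suffices to treat $W=\Lambda_+\sma_\Gamma Z$.

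In this case $W/\Sigma_n\cong H_+\sma_KZ$. If $K\neq H$, then this and every $\alpha^*W$ are wedges of spectra induced from proper subgroups, so both sides of~\eqref{eq:orbits} vanish. If $K=H$, the graph of $\alpha$ has a fixed point in $\Lambda/\Gamma$ only when $\alpha$ is conjugate to $\beta$. For $\alpha=\beta$, the group $C(\beta)$ permutes the fixed points freely and transitively. Thus~\eqref{eq:orbits} is the equivalence $(C(\beta)_+\sma\Phi^HZ)_{hC(\beta)}\to\Phi^HZ$.
\end{proof}

The next lemma is the analogue for our model of results in~\cite{PS,Marc2}.

\begin{lemma}\label{lem:real}
The functor $u\colon\Com(\cC^G)[W^{-1}]\to\iSp_G$ preserves geometric realizations.
\end{lemma}

\begin{proof}
Every simplicial object in the localization of a cofibrantly generated model category is represented by a projective cell complex, whose strict colimit represents its colimit~\cite[\S7.9]{Cis}. Strict colimits of simplicial commutative monoids are reflexive coequalizers, and so are formed in $\cC^G$. Call a simplicial object of $\cC^G$ \emph{good} if $u$ takes its strict colimit cone to a colimit cone in $\iSp_G$. We must show that projective cell complexes of commutative monoids are good.

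Constant objects are good. By (S2), good objects are closed under transfinite composites of $h$-cofibrations, and the target of an $h$-cofibration is good if its source and cofiber are. Here $h$-cofibrations are taken in the category of simplicial objects. Goodness is also invariant under simplicial homotopy equivalence, since both the strict and the homotopy colimit are.

Suppose that $R_\bullet$ is good, and attach a cell $\bP(\Delta^k_+\sma i)$. Here $i$ is a generating positive cofibration, with cofiber $C$, and $\Delta^k$ is regarded as a simplicial discrete space. By~\eqref{eq:filt}, the result is filtered by $h$-cofibrations with cofibers $R_\bullet\otimes\Sym^n(\Delta^k_+\sma C)$. As $\Delta^k$ is simplicially contractible, this is simplicially homotopy equivalent to $R_\bullet\otimes\Sym^nC$. The functor $-\otimes\Sym^nC$ preserves strict colimits. By Theorem~\ref{thm:power}(2), it corresponds under $u$ to $-\sma D_nQC$, which preserves colimits in $\iSp_G$. So $R_\bullet\otimes\Sym^nC$ is good, and the lemma follows by induction on cells.
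\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
By Theorem~\ref{thm:strict}, it suffices to show that $\Theta$ is an equivalence. The forgetful functors from its source and target to $\iSp_G$ are conservative. They preserve geometric realizations, by Lemma~\ref{lem:real} for the source and because sifted colimits are objectwise for the target. The first has the derived functor of $\bP$ as a left adjoint. Every $G$-spectrum is modeled by a positive cofibrant object, so Lemma~\ref{lem:freefree} shows that the second also has a left adjoint, and that $\Theta$ preserves free objects. Thus both functors are monadic and $\Theta$ induces an equivalence of monads. By~\cite[Corollary~4.7.3.16]{HA}, $\Theta$ is an equivalence.
\end{proof}

\section{Saturation and examples}

We finish by determining when one model structure suffices.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Suppose that $\cI$ is saturated, and take $\cD=\cC$ with its positive cofibrant objects. The object $F_1$ gives (1). Property (2) follows from Theorems~\ref{thm:norm} and~\ref{thm:model}(2), and (3) is Theorem~\ref{thm:power}(1), since $\cE(T)\htp\cO(T)$. The assertion about modules follows from Theorems~\ref{thm:mod} and~\ref{thm:norm}.

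Conversely, suppose that $\cD$ is given. Let $L\subseteq K\subseteq H$ with $H/L$ admissible, and let $L_0$ be the intersection of the $H$-conjugates of $L$. Then $H/L_0$ embeds in a power of $H/L$, so it is admissible. Choose a cofibrant $X\in\cD^{L_0}$ with $uX\htp\bS$. By (2), $Y=N_{L_0}^HX$ is cofibrant and $uY\htp\bS$.

Put $T=H/K$, and let $T_0$ be the trivial $H$-set of the same cardinality. The group $L_0$ is normal in $H$ and contained in $K$, so it acts trivially on $T$. Hence $T\times H/L_0\cong T_0\times H/L_0$ as $H$-sets over $H/L_0$. The objects $Y^{\otimes T}$ and $Y^{\otimes T_0}$ are the tensor products of the pullbacks of $X$ to these two sets, so they are isomorphic. By (3),
\[
\Sigma^\infty_+\cO(T)\htp\Sigma^\infty_+\cO(T_0)\htp\bS.
\]
Applying $\Phi^H$ shows that $\cO(T)^H\neq\emptyset$. Thus $H/K$ is admissible.
\end{proof}

For an example, let $G=C_4$, let $\lambda$ be the rotation representation on $\bR^2$, and let $U$ be the universe generated by $\bR\oplus\lambda$. The admissible sets for the little disks operad of $U$ are those that embed in $U$~\cite[\S4]{BH15}. So $C_4/e$ is admissible and $C_4/C_2$ is not. By Theorem~\ref{thm:sat}, no model for this operad has all three of the listed properties. Nevertheless, Theorem~\ref{thm:main} gives every algebra over it a symmetric monoidal model category of modules with norms $N_e^{C_2}$ and $N_e^{C_4}$. Even among saturated indexing systems there are some that no linear isometries operad realizes~\cite{Rubin2}; for these a single model structure suffices.

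Our results also apply to localization. Hill and Hopkins~\cite{HH} show that a Bousfield localization $L$ preserves $\cO$-algebras if its acyclics are closed under the norms admissible for $\cO$. By Theorem~\ref{thm:main}, the modules over $LR$ then have all of these norms. There is no need to pass to a smaller indexing system that comes from a universe, as is done in~\cite[Theorem~1.7]{BH20}.

\appendix

\section{An operad of prefix codes}\label{app}

Every indexing system is realized by an $N_\infty$ operad~\cite{BP,GW,Rubin1}, and Rubin constructs realizations from operads in $G$-sets. We give a short variant of his tree constructions with the property that we need in arity zero.

\begin{proposition}
For every indexing system $\cI$ there is an operad $\cN$ in countable $G$-sets such that $\cN(\emptyset)$ is a point and a subgroup of $G\times\Sigma_n$ fixes an element of $\cN(n)$ if and only if it lies in $\cF_n$.
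\end{proposition}

\begin{proof}
Let $(H,T)$ run over the subgroups $H\subseteq G$ and the admissible actions of $H$ on sets $T=\{1,\dots,n\}$. Consider the admissible map
\[
\pi\colon\Omega=\coprod_{(H,T)}G\times_HT\longrightarrow\coprod_{(H,T)}G/H.
\]
Call two finite words in the alphabet $\Omega$ \emph{separated} if they have the form $vxw$ and $vyw'$, where $x\neq y$ are letters with $\pi(x)=\pi(y)$. Let $\cN(A)$ be the set of families $(w_a)_{a\in A}$ of pairwise separated words, with $G$ acting on letters. Define composition by concatenation:
\[
\big((w_a)_{a\in A};\,(v_{a,b})_{b\in B_a}\big)\longmapsto(w_av_{a,b})_{a\in A,\ b\in B_a}.
\]
Separation is preserved by adding arbitrary suffixes or a common prefix, so this is well defined. It makes $\cN$ an operad, with the empty word as identity, and $\cN(\emptyset)$ is a point. Separated words are distinct, so $\Sigma_n$ acts freely on $\cN(n)$. Any subgroup with a fixed point is therefore a graph subgroup.

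It remains to show that a finite $H$-set $T$ is admissible if and only if there is an $H$-equivariant family $(w_t)_{t\in T}$ of pairwise separated words. If $T$ is admissible, it is isomorphic to the fiber of $\pi$ over an $H$-fixed point, and we use words of one letter.

For the converse we argue by induction on $|T|$, the case $|T|\leq1$ being trivial. Let $v$ be the longest common prefix of the words $w_t$; it is fixed by $H$. No $w_t$ is a prefix of another, so each has a letter $x_t$ following $v$. The map $t\mapsto x_t$ is equivariant and not constant. By separation, its image $S$ lies in a single fiber of $\pi$, necessarily over an $H$-fixed point. Hence $S$ is admissible. The fibers of $T\to S$ are smaller than $T$ and carry equivariant families of separated words, so they are admissible by induction. By~\eqref{eq:self}, $T$ is admissible.
\end{proof}

\end{document}
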